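\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Mutually Complementary Partial Orders]{Linearly Many Mutually Complementary Partial Orders on a Finite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega(n)$ be the largest number of mutually complementary partial
orders, or equivalently $T_0$ topologies, on $n$ points. We prove that
$\omega(n)$ grows linearly, which answers Problem~168 of \emph{Open Problems
in Topology}, posed by S.~Watson. An explicit construction gives
$\omega(n) \geq \lfloor (n-2)/4 \rfloor$, and our main theorem places
$\omega(n)$ between $(3/7 - o(1))n$ and $(\sqrt{6}-2)n+2$. This improves both
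the lower bound $\Omega(n/\log n)$ and the upper bound $0.486n$ of Brown and
Watson.
\end{abstract}

\maketitle

\section{Introduction} \label{Sec:Intro}

The lattice of all topologies on a set was first studied by G.~Birkhoff
\cite{Birk36}. Two topologies are complementary in this lattice if their join
is discrete and their meet is indiscrete. J.~Hartmanis \cite{Hart58} showed
that every topology on a finite set has a complement, and A.~K.~Steiner
\cite{Stei66} proved the same for arbitrary sets. Complements are far from
unique, and one may ask how many topologies can be complementary to each other.

On a finite set $X$, the lattice of topologies is dually isomorphic to the
lattice of quasiorders, and the $T_0$ topologies correspond to the partial
orders. Accordingly, two partial orders on $X$ are called
\emph{complementary} if their intersection is the identity relation and the
transitive closure of their union is $X \times X$. For $n \geq 2$, we write
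$\omega(n)$ for the largest size of a family of pairwise complementary partial
orders on an $n$-element set.

Mutually complementary topologies were investigated by B.~A.~Anderson
\cite{And71,And73}. In the finite case, he obtained families of linear size
from perfect matchings any two of which form a Hamiltonian cycle. These
topologies come from equivalence relations and are not $T_0$. Partial orders
were treated by J.~I.~Brown and S.~Watson \cite{BW93}, who proved that
\[
 \omega(n) = \Omega(n/\log n) \quad \mbox{and} \quad \omega(n) < 0.486\,n
\]
for large $n$. Watson asked in \cite[Problem~168]{Wat90} whether there is an
$\varepsilon > 0$ such that $\omega(n) \geq \varepsilon n$ for all $n$. The
question is repeated in the later collection \cite{Pearl03}, and we know of no
improvement of either bound. We answer it affirmatively in the following form.

\begin{theorem} \label{Thm:Main}
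For every $n \geq 2$,
\[
 \Big\lfloor \frac{n-2}{4} \Big\rfloor \leq \omega(n) < (\sqrt{6}-2)\,n + 2 .
\]
Moreover, $\omega(n) \geq (3/7 - o(1))\,n$ as $n \to \infty$.
\end{theorem}

In particular, $0.428\,n < \omega(n) < 0.45\,n$ for large $n$. We do not
determine whether $\omega(n)/n$ converges. As a by-product, we find that orders
whose chains have at most four elements suffice for linear growth, whereas
three elements allow only $O(\sqrt{n})$ orders.

Section~\ref{Sec:Prelim} fixes the terminology and quotes the two results that
we use without proof. The upper bound is obtained in Section~\ref{Sec:Upper}.
In Section~\ref{Sec:Systems}, we show how new points can be added to a family
of disjoint orders. This gives the explicit lower bound, which already answers
Watson's question. Section~\ref{Sec:Cells} describes a configuration of six
orders on fourteen points. Many copies of it are combined in
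Section~\ref{Sec:Proof} to finish the proof of Theorem~\ref{Thm:Main}.

\section{Preliminaries} \label{Sec:Prelim}

All ground sets are finite. An \emph{arc} is an ordered pair $(u,v)$ of distinct
points, with \emph{tail} $u$ and \emph{head} $v$. From now on, an \emph{order}
means a strict partial order, that is, a transitive set of arcs. A point $u$
\emph{reaches} $v$ in a set of arcs if this set contains a directed path,
possibly of length zero, from $u$ to $v$. Thus, two orders are complementary
exactly when they are disjoint and every point reaches every point in their
union. The following facts are elementary.

\begin{lemma} \label{Lem:Basic}
Let $n \geq 2$.
\begin{enumerate}[\rm (a)]
\item Two complementary orders on $n$ points have no common minimal element
and no common maximal element.
\item $\omega(n) \leq \omega(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No arc of the union enters a common minimal element or leaves a common
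maximal element.

(b) Let $P_1,\ldots,P_k$ be mutually complementary, where we may assume
$k \geq 2$. No $P_i$ is empty, because an order has no directed cycle. Choose
$(a_i,b_i) \in P_i$ with $a_i$ minimal and $b_i$ maximal. Take one new point
$w$ and add $(a_i,w)$ and $(w,b_i)$ to $P_i$. The resulting orders are disjoint
by (a), and their pairwise unions remain strongly connected.
\end{proof}

A \emph{matching} in a hypergraph is a set of pairwise disjoint edges. We need
a special case of the theorem of P.~Frankl, V.~R\"odl and N.~Pippenger on almost
perfect matchings; see \cite{FR85,PS89}.

\begin{theorem} \label{Thm:Matching}
For every $\varepsilon > 0$ there are $\delta > 0$ and $D_0$ with the following
property. Let $D \geq D_0$ and let $H$ be a $3$-uniform hypergraph in which all
degrees lie between $(1-\delta)D$ and $(1+\delta)D$ and any two vertices are in
at most one common edge. Then $H$ has a matching that covers all but at most
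$\varepsilon |V(H)|$ vertices.
\end{theorem}

We also use W.~Hoeffding's inequality \cite{Hoef63}: if $Y$ is a sum of at most
$M$ independent random variables with values in $[0,8]$, then for $x > 0$,
\begin{equation} \label{Eq:Hoeffding}
 \Pr \big( |Y - \mathbb{E}Y| \geq x \big) \leq 2 \exp \big( -x^2/(32M) \big).
\end{equation}

\section{Inner Arcs of Complementary Orders} \label{Sec:Upper}

We call an arc of an order \emph{inner} if its tail is not minimal and its head
is not maximal. The upper bound follows by counting the inner arcs and the
remaining arcs separately.

\begin{lemma} \label{Lem:Inner}
If $k \geq 3$ and $P_1,\ldots,P_k$ are mutually complementary orders on
$n \geq 2$ points, then together they have at least $\binom{k}{2} - n$ inner
arcs and at least $2kn - 4n$ other arcs.
\end{lemma}

\begin{proof}
Let $A_i$ and $B_i$ be the sets of minimal and maximal elements of $P_i$. By
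Lemma~\ref{Lem:Basic}(a), a point lies in at most one $A_i$ and in at most one
$B_j$. Hence, all but at most $n$ of the pairs $\{i,j\}$ satisfy
$A_i \cap B_j = A_j \cap B_i = \emptyset$.

Take such a pair. The non-empty set $B_i \cup B_j$ misses the maximal elements
of a third order, so some arc $(u,v)$ of $P_i \cup P_j$ leaves it. Suppose that
$(u,v) \in P_j$. Then $u \notin B_j$, whence $u \in B_i$ and $u \notin A_j$.
Since also $v \notin B_j$, the arc is inner. It determines the pair $\{i,j\}$,
because $P_j$ is the only order containing it and $P_i$ is the only order in
which $u$ is maximal. This proves the first claim.

For each $x \notin A_i \cup B_i$, the order $P_i$ has an arc from $A_i$ to $x$
and an arc from $x$ to $B_i$. These arcs are all distinct and not inner. Their
total number is at least $\sum_i 2(n - |A_i| - |B_i|) \geq 2kn - 4n$.
\end{proof}

\begin{proposition} \label{Prop:Upper}
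For every $n \geq 2$, we have $\omega(n) < (\sqrt{6}-2)n + 2$.
\end{proposition}

\begin{proof}
We may assume that $k = \omega(n) \geq 3$. There are only $n^2 - n$ arcs, so
Lemma~\ref{Lem:Inner} gives
\[
 k^2 - k + 4kn \leq 2n^2 + 8n .
\]
The left side increases with $k$. The number $\gamma = \sqrt{6}-2$ satisfies
$\gamma^2 + 4\gamma = 2$, and so at $k = \gamma n + 2$ the left side equals
$2n^2 + 8n + 3\gamma n + 2$. Hence, $k < \gamma n + 2$.
\end{proof}

\section{Systems of Orders and Their Extensions} \label{Sec:Systems}

Let $X$ be a set of points and $I$ a set of \emph{colours}. Suppose that for
each $c \in I$ we are given disjoint sets $A_c, B_c \subseteq X$ of at least two
points each, an order $E_c$ on $X$, and maps
\[
 g_c \colon X \to A_c \quad \mbox{and} \quad f_c \colon X \to B_c
\]
that are the identity on $A_c$ and on $B_c$, respectively. We define
\[
 P_c = (A_c \times B_c) \cup \{ (g_c(x),x) \mid x \notin A_c \}
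       \cup \{ (x,f_c(x)) \mid x \notin B_c \} \cup E_c .
\]
The arcs of the second and the third set are called \emph{$g$-arcs} and
\emph{$f$-arcs}. These data form a \emph{system} if the following conditions hold:
\begin{enumerate}[({S}1)]
\item the sets $A_c$ are pairwise disjoint, and so are the sets $B_c$;
\item if $(u,v) \in E_c$, then $u \notin B_c$, $v \notin A_c$,
$g_c(u) = g_c(v)$, and $f_c(u) = f_c(v)$;
\item the sets $P_c$ are pairwise disjoint.
\end{enumerate}

\begin{lemma} \label{Lem:System}
In a system, every $P_c$ is an order. If $i \neq j$ and every point of $B_i$
reaches every point of $A_i$ in $P_i \cup P_j$, then $P_i$ and $P_j$ are
complementary.
\end{lemma}

\begin{proof}
Clearly, $P_c$ is irreflexive. Let $(u,v),(v,w) \in P_c$. Then
$v \notin A_c \cup B_c$, so the first arc is a $g$-arc or lies in $E_c$, and the
second is an $f$-arc or lies in $E_c$. If neither lies in $E_c$, then
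$(u,w) \in A_c \times B_c$. If exactly one does, then $(u,w)$ is a $g$-arc or an
$f$-arc by (S2). If both do, then $(u,w) \in E_c$. The second claim holds
because in $P_i$ every point reaches $B_i$ and is reached from $A_i$.
\end{proof}

Consider a system on $X$ and a set $W$ of new points. Let $N$ be a set of arcs
on $X \cup W$, each of which has at least one end in $W$ and is given one
colour. We denote by $N_c$ the set of those of colour $c$, and we assume that
no arc of $N_c$ leaves a point of $B_c$ or enters a point of $A_c$. We say that
an arc $(u,v) \in N_c$ \emph{binds} the maps $g_c$ and $f_c$, and in addition
the map $g_j$ if $u \in A_j$ and the map $f_j$ if $v \in B_j$. Let $E'_c$ be the
transitive closure of $E_c \cup N_c$.

\begin{lemma} \label{Lem:Extension}
Assume that
\begin{enumerate}[\rm (a)]
\item no map is bound by two arcs of $N$ that have a common end in $W$;
\item each pair in $E'_c \setminus (E_c \cup N_c)$ is an arc with both ends in
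$W$, and the sets $E'_c$ are pairwise disjoint.
\end{enumerate}
Then the maps $g_c$ and $f_c$ can be extended to $X \cup W$ so that, together
with $A_c$, $B_c$ and $E'_c$, they form a system. Its order of colour $c$
contains $P_c \cup N_c$.
\end{lemma}

\begin{proof}
Let $w \in W$ and let $\varphi$ be $g_j$ or $f_j$. If no arc at $w$ binds
$\varphi$, we choose $\varphi(w)$ arbitrarily in the range of $\varphi$.
Otherwise, exactly one arc at $w$ binds $\varphi$. Let $x$ be its other end.
There are three cases.
\begin{enumerate}[\rm (i)]
\item If the arc has colour $j$ and $x \in X$, we put $\varphi(w) = \varphi(x)$.
\item If the arc has colour $j$ and $x \in W$, then it is also the only arc at
$x$ binding $\varphi$. We give $\varphi(w)$ and $\varphi(x)$ a common value.
\item If the arc has another colour, then $x$ lies in the range of $\varphi$.
We choose $\varphi(w) \neq x$ in this range.
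\end{enumerate}
By (i) and (ii), the arcs of $N_c$ satisfy (S2). Hence, so do all arcs of
$E'_c$, and $E'_c$ is an order by (b).

It remains to check (S3). Inside $X$ nothing has changed, and inside $W$ we may
use (b). An arc $(u,w)$ with $u \in X$ and $w \in W$ belongs to the order of
colour $j$ only if it lies in $N_j$ or $u = g_j(w)$. Each alternative holds for
at most one colour, and by (iii) they cannot hold for two different colours.
The arcs from $W$ to $X$ are treated in the same way.
\end{proof}

\begin{proposition} \label{Prop:Explicit}
For every $k \geq 1$, there are $k$ mutually complementary orders on $4k+2$
points, none of which has a chain of five elements.
\end{proposition}

\begin{proof}
Let $X$ be the union of the sets $C_s = \{s\} \times \mathbb{Z}_2$, where
$1 \leq s \leq k+1$. Put $e(s,t) = 0$ if $s \leq t$ and $e(s,t) = 1$ otherwise.
For $1 \leq c \leq k$, let $A_c = C_c$, $B_c = C_{c+1}$, $E_c = \emptyset$, and
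\[
 g_c(s,x) = (c,\, x + e(s,c)), \qquad f_c(s,x) = (c+1,\, x + e(s,c+1)).
\]
For $s \neq t$, an $f$-arc from $C_s$ to $C_t$ changes the second coordinate by
$e(s,t)$, and a $g$-arc changes it by $e(t,s) = 1 - e(s,t)$. An arc from $C_s$ to
$C_t$ can belong only to $P_s$ or to $P_{t-1}$, so (S3) follows. Moreover, for
$i \neq j$, the $f$-arcs form a directed $4$-cycle on $B_i \cup B_j$ and the
$g$-arcs form one on $A_i \cup A_j$. By Lemma~\ref{Lem:System}, it suffices to
provide for all $i<j$ one path in the colours $i$ and $j$ from $B_i$ to $A_j$. If
$j = i+1$, these two sets coincide.

Let $W$ be a copy of $\mathbb{Z}_k \times \mathbb{Z}_2$ disjoint from $X$. For
$j \geq i+2$, we take the point $w = (i+j \bmod k,\; i \bmod 2)$ of $W$ and add
\[
 \big( (i+1,0), w \big) \mbox{ in colour $j$} \quad \mbox{and} \quad
 \big( w, (j,0) \big) \mbox{ in colour $i$}.
\]
The first arc binds $g_j$, $f_j$, $g_{i+1}$ and the second binds $g_i$, $f_i$,
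$f_{j-1}$. These six maps are distinct.

Suppose that another pair $i' < j'$ uses the same $w$. If $i'+j' = i+j$, we may
assume that $i' \geq i+2$ and $j' \leq j-2$. Otherwise, we may assume that
$i'+j' = i+j+k$, and then $i' \geq i+j > j$. In both cases, the sets
$\{i,i+1,j-1,j\}$ and $\{i',i'+1,j'-1,j'\}$ are disjoint. Thus, the added arcs are
distinct and satisfy condition (a) of Lemma~\ref{Lem:Extension}.

The tails in $X$ of the arcs of $N_c$ lie in sets $C_s$ with $s < c$, and the
heads in $X$ lie in sets $C_s$ with $s > c+1$. Therefore, $N_c$ contains no two
consecutive arcs, $E'_c = N_c$, and condition (b) holds. We obtain $k$ mutually
complementary orders on $4k+2$ points. A chain of five elements is impossible,
since its three middle elements would give two consecutive arcs of $N_c$.
\end{proof}

\section{Cells and Their Couplings} \label{Sec:Cells}

In Proposition~\ref{Prop:Explicit}, about half of the points are new. To manage
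with $o(n)$ new points, we let some of the sets $A_c$ and $B_c$ have three
elements. This leaves arcs that are neither $f$-arcs nor $g$-arcs, and these
can be put into the orders $E_c$.

A \emph{cell} has six colours and fourteen points. The colours are divided into
three \emph{layers} $I_1$, $I_2$, $I_3$ of two colours each. Every point $x$
carries a pair $(\alpha(x),\beta(x))$ of colours. There are eight \emph{small}
points, one for each pair in $(I_1 \times I_2) \cup (I_2 \times I_3)$. The six
\emph{big} points form two \emph{triples}: we fix a bijection $c \mapsto c'$ from
$I_3$ onto $I_1$, and each pair $(c,c')$ is carried by three points. We set
\[
 A_c = \{ x \mid \alpha(x) = c \} \quad \mbox{and} \quad
 B_c = \{ x \mid \beta(x) = c \} .
\]
Then $A_c \cap B_c = \emptyset$. The set $A_c$ is a triple if $c \in I_3$, the set
$B_c$ is a triple if $c \in I_1$, and each of the other sets consists of two
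small points.

A \emph{labelling} of a cell consists of a bijection $\ell$ from each layer onto
$\{0,1\}$ and a bijection $d$ from each triple onto $\{0,1,2\}$. The \emph{code}
of a small point $x$ is the two-letter word $\ell(\alpha(x))\,\ell(\beta(x))$,
and we define $d(x) \in \{0,1\}$ as the sum of its letters modulo~$2$.

A \emph{coupling} of two disjoint cells consists of a labelling of each of them
and a choice of one of them as the \emph{first} cell. Given a coupling, we mark
each arc $(u,v)$ between the two cells by $f$ or by $g$, or leave it
\emph{free}, as follows. Let $e = 0$ if $u$ is in the first cell and $e = 1$
otherwise.
\begin{enumerate}[({C}1)]
\item Let $u$ and $v$ be both small or both big, with $d(u),d(v) \in \{0,1\}$.
The mark is $f$ if $d(v) \equiv d(u) + e \pmod 2$, and $g$ otherwise.
\item Let $u$ and $v$ be big, with $2 \in \{d(u),d(v)\}$. The mark is $f$ if
$d(v) = 1 - \ell(\beta(u))$, and it is $g$ if $d(u) = \ell(\alpha(v))$. In the
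remaining cases, the arc is free.
\item Let one end be small and the other big. The mark is read from the tables
below. The row is the code of the small end, the column is the value of $d$ at
the big end, and $*$ denotes a free arc.
\end{enumerate}
\[
\begin{array}{c|ccc}
\mbox{small tail} & 0 & 1 & 2 \\ \hline
00 & * & g & f \\
01 & g & f & g \\
10 & f & g & g \\
11 & g & * & f
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\mbox{small head} & 0 & 1 & 2 \\ \hline
00 & f & * & g \\
01 & f & g & f \\
10 & g & f & f \\
11 & * & f & g
\end{array}
\]
Let $x$ be a point of one cell and $c$ a colour of the other. By these rules,
exactly one arc from $x$ to $B_c$ is marked $f$, and exactly one arc from $A_c$
to $x$ is marked $g$. Their other ends define $f_c(x)$ and $g_c(x)$.

For colours $i$ and $j$ of different cells, we single out two points
$b_{ij} \in B_i$ and $a_{ij} \in A_i$ by
\[
 d(b_{ij}) = \begin{cases} \ell(j) & \mbox{if } |B_i| = 3, \\
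                           0 & \mbox{if } |B_i| = 2, \end{cases}
 \qquad
 d(a_{ij}) = \begin{cases} 1 - \ell(j) & \mbox{if } |A_i| = 3, \\
                           1 & \mbox{if } |A_i| = 2. \end{cases}
\]

\begin{lemma} \label{Lem:Cycles}
Every point of $B_i \cup B_j$ reaches $b_{ij}$ along the $f$-arcs between $B_i$
and $B_j$. The point $a_{ij}$ reaches every point of $A_i \cup A_j$ along the
$g$-arcs between $A_i$ and $A_j$.
\end{lemma}

\begin{proof}
If the two sets have the same size, then by (C1) the arcs in question form a
directed $4$-cycle on the points with $d \in \{0,1\}$. By (C2), a point with $d=2$
sends an $f$-arc to this cycle or, respectively, receives a $g$-arc from it.

Suppose that the sizes differ. We denote small points by their codes and big
points by their values of $d$. According as the colour of the two-element set
has label $0$ or $1$, the $f$-arcs are
\[
 1 \to 10 \to 0 \to 00 \to 2 \to 10 \quad \mbox{or} \quad
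 0 \to 01 \to 1 \to 11 \to 2 \to 01,
\]
and the $g$-arcs are
\[
 01 \to 2 \to 00 \to 1 \to 01 \to 0 \quad \mbox{or} \quad
 10 \to 2 \to 11 \to 0 \to 10 \to 1.
\]
In each case, the distinguished point lies on the $4$-cycle.
\end{proof}

The free arcs will be used in seven ways, which we call \emph{kinds}. A kind
prescribes whether the tail and the head are small or big, and the layer of the
colour that the arc is to receive from a third cell.
\[
\begin{array}{c|c|l|l}
\mbox{kind} & \mbox{layer of } c & \mbox{tail} & \mbox{head} \\ \hline
1 & I_1 & \mbox{big, } d = \ell(c) & \mbox{big, } d = 1-\ell(c) \\
2 & I_2 & \mbox{big, } d = \ell(c) & \mbox{big, } d = 1-\ell(c) \\
3 & I_3 & \mbox{big, } d = \ell(c) & \mbox{big, } d = 1-\ell(c) \\
4 & I_2 & \mbox{small, } d = 0, \mbox{ first} & \mbox{big, } d = 1-\ell(c) \\
5 & I_3 & \mbox{small, } d = 0, \mbox{ first} & \mbox{big, } d = 2 \\
6 & I_2 & \mbox{big, } d = \ell(c) & \mbox{small, } d = 1, \mbox{ first} \\
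7 & I_1 & \mbox{big, } d = 2 & \mbox{small, } d = 1, \mbox{ first}
\end{array}
\]
Let $x$ be a point of one of two coupled cells and $c$ a colour of the other. The
pair $(x,c)$ is a \emph{tail slot of kind $t$} if $c$ lies in the layer given in
row $t$ and $x$ satisfies the tail conditions of that row. Here ``first'' means
that $x$ is in the first cell of this coupling. \emph{Head slots} are defined by
the last column in the same way. A pair may be a slot of several kinds.

We say that $x$ is \emph{low} for $c$ if $x$ is small and $d(x) = 0$, or $x$ is big
and $d(x) = \ell(c)$, or $d(x) = 2$ and $c \in I_1$. Otherwise, $x$ is \emph{high}
for $c$.

\begin{lemma} \label{Lem:Slots}
In a coupling, the following hold for all colours $i$ and $j$ of different cells
and all free arcs $(u,v)$:
\begin{enumerate}[\rm (a)]
\item The point of a tail slot is low, and the point of a head slot is high, for
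the colour of the slot. Also, $b_{ij}$ is low and $a_{ij}$ is high for $j$.
\item One of $(b_{ij},j)$ and $(b_{ji},i)$ is a tail slot of a kind with big head.
One of $(a_{ij},j)$ and $(a_{ji},i)$ is a head slot of a kind with big tail.
\item If $v$ is big, then $(v,\beta(u))$ is a tail slot. If $u$ is big, then
$(u,\alpha(v))$ is a head slot.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is immediate from the definitions.

(b) If $B_i$ is a triple, then $(b_{ij},j)$ is a tail slot of kind $1$, $2$ or $3$,
and similarly for $B_j$. Otherwise, $i$ and $j$ lie in second or third layers.
Assuming that $i$ is in the first cell, $(b_{ij},j)$ is of kind $4$ or $5$. The
second claim is proved in the same way, with the kinds $6$ and $7$ in place of
$4$ and $5$.

(c) Let $v$ be big. If $u$ is small, the first table gives
$d(v) = \ell(\beta(u))$, so we have a tail slot of kind $2$ or $3$. If $u$ is big,
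then $\beta(u) \in I_1$, and $d(v)$ equals $\ell(\beta(u))$ or $2$ by (C2). This
gives kind $1$ or $7$.

Let $u$ be big. If $v$ is small, the second table gives
$d(u) = 1 - \ell(\alpha(v))$, so we have a head slot of kind $1$ or $2$. If $v$ is
big, then $\alpha(v) \in I_3$, and $d(u)$ equals $1 - \ell(\alpha(v))$ or $2$. This
gives kind $3$ or $5$.
\end{proof}

A \emph{random coupling} is obtained by choosing a coupling uniformly and then
giving each free arc, independently and uniformly, one of the kinds that agree
with the sizes of its ends. For a kind $t$, let $s_t, s'_t \in \{6,8\}$ be the
numbers of points of a cell that have the size prescribed for the tail and for
the head, respectively. Let $\kappa_t = 1/(|A_c|\,|B_c|)$, where $c$ is in the
layer of $t$.

\begin{lemma} \label{Lem:Random}
Consider a random coupling, a kind $t$, and points and colours of the sizes and
the layer prescribed by $t$.
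\begin{enumerate}[\rm (a)]
\item An arc between the cells is free of kind $t$ with probability
$4/(s_t s'_t)$.
\item Let $x$ and $c$ be in different cells and $(a,b) \in A_c \times B_c$. The
probability that $(x,c)$ is a tail slot of kind $t$ with
$(g_c(x),f_c(x)) = (a,b)$ is $2\kappa_t/s_t$. For head slots, it is
$2\kappa_t/s'_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If both ends are big, then for any labels of the colours, three of the nine
pairs $(d(u),d(v))$ give a free arc, and there are three possible kinds. So the
probability is $1/9$. Otherwise, two of the twelve entries of the relevant table
are free and there are two possible kinds, which gives $1/12$.

(b) The slot condition has probability $1/3$ for a big point and $1/4$ for a
small point. Let us fix the labelling of the cell of $x$, the labels in the
layer of $c$, and the choice of the first cell. These data decide whether
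$(x,c)$ is a slot. By (C1)--(C3), they also determine $d(g_c(x))$ and $d(f_c(x))$.

The restrictions of $d$ to $A_c$ and to $B_c$ are still independent and uniformly
distributed bijections. Indeed, they are determined by the labels of $I_2$ and of
a triple if $c \in I_1$, by those of $I_3$ and of $I_1$ if $c \in I_2$, and by those
of a triple and of $I_2$ if $c \in I_3$. Hence, $(g_c(x),f_c(x))$ is uniformly
distributed on $A_c \times B_c$.
\end{proof}

\section{Proof of the Main Theorem} \label{Sec:Proof}

Let $\lambda$ be a large integer. Asymptotic notation in this section refers to
$\lambda \to \infty$. We set
\[
 p = \lambda^2 - \lambda + 1, \qquad M = \lceil (\log p)^2 \rceil, \qquad k = 6pM,
\]
and note that $\log k = O(\sqrt{M})$. Take $pM$ disjoint cells. They have $k$
colours, and their points form a set $X$ of size $7k/3$. We give each cell an
\emph{address} in $\mathbb{Z}_p$, using every address $M$ times. The address of
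the cell of a point or colour $x$ is denoted by $h(x)$.

We call $(u,v,c)$ \emph{admissible} if the points $u$, $v$ and the colour $c$
belong to three different cells and
\begin{equation} \label{Eq:Address}
 h(v) = \lambda h(u) + (1-\lambda) h(c) + 1 .
\end{equation}
In $\mathbb{Z}_p$, we have $\lambda(1-\lambda) = 1$, $1-\lambda = -\lambda^2$, and
$\lambda^3 = -1$. In particular, any two of the addresses in \eqref{Eq:Address}
determine the third. In $\mathbb{Z}_p$, let
\[
 \sigma = \lambda + 1 \quad \mbox{and} \quad \tau = \lambda(\lambda+1) = 2\lambda - 1 .
\]
For large $\lambda$, the residues $0, \pm\sigma, \pm\tau$ are distinct. A pair
$(z,c)$ of a point and a colour is an \emph{out-port} if $h(z) = h(c) + \sigma$, and
an \emph{in-port} if $h(z) = h(c) + \tau$. Each colour has only $28M$ ports.

Given a system on $X$ with the sets $A_c$ and $B_c$ of the cells, we call a pair
$\{i,j\}$ of colours from different cells \emph{good} if there are an out-port
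$(z,c)$ and an in-port $(z',c')$ with $c,c' \in \{i,j\}$ such that, in
$P_i \cup P_j$, every point of $B_i \cup B_j$ reaches $z$, and $z'$ reaches every
point of $A_i \cup A_j$. We first make almost all pairs good. Since there are few
ports, $o(k)$ new points will then suffice to connect them.

\begin{lemma} \label{Lem:Good}
There exist a coupling of every two cells and a system on $X$ such that:
\begin{enumerate}[\rm (a)]
\item between different cells, the maps $g_c$ and $f_c$ are given by the couplings;
\item if $(u,v) \in E_c$, then $u$ and $v$ lie outside the cell of $c$, the point $u$
is low and $v$ is high for $c$, and neither $(u,c)$ nor $(v,c)$ is a port;
\item all but $o(k^2)$ pairs of colours are good.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose independent random couplings for all pairs of cells. Thus, a cell has
a separate labelling for each other cell. For each kind $t$, we define a
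$3$-uniform hypergraph $H_t$. Its vertices are the free arcs, the tail slots and
the head slots of kind $t$. A free arc $(u,v)$, a tail slot $(u,c)$ and a head slot
$(v,c)$ form an edge if $(u,v,c)$ is admissible and
\[
 g_c(u) = g_c(v), \qquad f_c(u) = f_c(v).
\]
Any two vertices of an edge determine the third.

A vertex of $H_t$ belongs to the random coupling of two cells, and we condition on
this coupling. The third cell of an edge through the vertex has a prescribed
address, so there are between $M-2$ and $M$ candidates for it. Different
candidates contribute independently to the degree, and each contributes at most
$8$. By Lemma~\ref{Lem:Random}, the expected contribution for a free arc, a tail
slot and a head slot is, respectively,
\[
 2 \cdot \frac{1}{\kappa_t} \cdot \frac{2\kappa_t}{s_t} \cdot \frac{2\kappa_t}{s'_t},
 \qquad
 s'_t \cdot \frac{4}{s_t s'_t} \cdot \frac{2\kappa_t}{s'_t},
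 \qquad
 s_t \cdot \frac{4}{s_t s'_t} \cdot \frac{2\kappa_t}{s_t}.
\]
All three numbers equal $\mu_t = 8\kappa_t/(s_t s'_t)$. By \eqref{Eq:Hoeffding}, the
degree differs from its mean by more than $M^{4/5}$ with probability at most
$2\exp(-M^{3/5}/32)$. There are $O(k^2) = \exp(O(\sqrt{M}))$ possible vertices. We can
therefore fix an outcome in which, for every $t$, all degrees of $H_t$ are
$(1+o(1))\mu_t M$. By Theorem~\ref{Thm:Matching}, each $H_t$ has a matching that
covers all but $o(k^2)$ vertices.

For each edge $\{(u,v),(u,c),(v,c)\}$ of these seven matchings, we put $(u,v)$ into
$E_c$, unless $(u,c)$ or $(v,c)$ is a port. If the arc is put in, we say that it
\emph{fills} these two slots. Slots of different kinds are counted separately.
Only $O(kM)$ edges are omitted, so all but $o(k^2)$ slots are filled. Claim (b)
holds by Lemma~\ref{Lem:Slots}(a). In particular, $E_c$ has no two consecutive arcs,
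so it is an order, and it satisfies (S2). Each free arc has just one kind, and hence
lies in at most one $E_c$.

It remains to define the maps inside the cells. For colours $i$ and $j$ of one cell,
possibly equal, we must define $f_j$ on $A_i \setminus B_j$ and $g_i$ on
$B_j \setminus A_i$. If $A_i$ and $B_j$ meet, we let both maps take a fixed common
point as their value. Otherwise, we choose distinct $u_0,u_1 \in A_i$ and distinct
$v_0,v_1 \in B_j$, and set
\begin{align*}
 f_j(u_0) &= v_0, & f_j(u) &= v_1 \mbox{ for } u \neq u_0, \\
 g_i(v_0) &= u_1, & g_i(v) &= u_0 \mbox{ for } v \neq v_0.
\end{align*}
In both cases, no arc from $A_i$ to $B_j$ is an $f$-arc and a $g$-arc at once. Such an
arc can belong only to $P_i$ or $P_j$, so (S3) holds inside the cells. Between cells,
it holds because the marks are exclusive and the sets $E_c$ are disjoint sets of free
arcs. Thus, we have a system satisfying (a) and (b).

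We now prove (c). For each pair $\{i,j\}$ from different cells, fix a tail slot as in
Lemma~\ref{Lem:Slots}(b), say $(b_{ij},j)$. This slot determines the pair. Hence, for
all but $o(k^2)$ pairs, it is filled by an arc $(b_{ij},y) \in E_j$ with $y$ big. By
Lemma~\ref{Lem:Slots}(c), $(y,i)$ is a tail slot. A given $(y,i)$ arises in this way
from at most three pairs, because there are at most three arcs from $B_i$ to $y$ and
each has at most one colour. After excluding $o(k^2)$ further pairs, $(y,i)$ is
therefore filled by an arc $(y,z) \in E_i$. By \eqref{Eq:Address},
\[
 h(z) = \lambda \big( \lambda h(i) + (1-\lambda) h(j) + 1 \big) + (1-\lambda) h(i) + 1
      = h(j) + \sigma .
\]
So $(z,j)$ is an out-port, and every point of $B_i \cup B_j$ reaches $z$ by
Lemma~\ref{Lem:Cycles}.

The same count applies to head slots. For all but $o(k^2)$ pairs, possibly after
interchanging the names $i$ and $j$, it gives arcs $(y',a_{ij}) \in E_j$ and
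$(z',y') \in E_i$. Then
\[
 h(i) = \lambda \big( \lambda h(z') + (1-\lambda) h(i) + 1 \big) + (1-\lambda) h(j) + 1,
\]
that is, $\lambda^2 (h(z') - h(j)) = -(\lambda+1)$. Multiplying by $-\lambda$, we get
$h(z') = h(j) + \tau$. So $(z',j)$ is an in-port, and $z'$ reaches every point of
$A_i \cup A_j$ by Lemma~\ref{Lem:Cycles}. Since only $O(k)$ pairs lie within a cell,
(c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The first assertion follows from Propositions~\ref{Prop:Upper} and
\ref{Prop:Explicit} and Lemma~\ref{Lem:Basic}(b). For the second, we extend the system
of Lemma~\ref{Lem:Good} by two disjoint sets of $o(k)$ new points. The first set serves
almost all good pairs, and the second serves the remaining pairs.

\medskip\noindent
(i) \emph{Connecting the ports.} We say that a port $(z,c)$ \emph{touches} the colours
$c$, $\alpha(z)$ and $\beta(z)$, and that two distinct ports \emph{clash} if they touch
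a common colour. A colour is touched by at most $28M + 5 \cdot 12M \leq 100M$ ports, so
a port clashes with at most $300M$ others.

There is a family $\mathcal{S}$ of at most $M^3$ sets of pairwise non-clashing ports
such that every port, and every two non-clashing ports, lie in some member of
$\mathcal{S}$. To see this, select each port independently with probability
$\rho = 1/(1200M)$, and keep the selected ports that clash with no selected port. One
port, or two non-clashing ports, are kept with probability at least
$\rho^2(1 - 600M\rho) = \rho^2/2$. In $M^3$ independent trials, this never happens with
probability $\exp(-\Omega(M))$, while the number of pairs of ports is
$\exp(O(\sqrt{M}))$.

Place the colours in distinct positions of a square array with
$m = \lceil \sqrt{k} \rceil$ rows and columns. To \emph{attach} a port $(z,c)$ to a new
point $w$ means to add in colour $c$ the arc $(z,w)$ for an out-port, and the arc $(w,z)$
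for an in-port. For each $(S,S') \in \mathcal{S}^2$, we take $2m$ new points
$w_1,\ldots,w_m,w'_1,\ldots,w'_m$. To $w_\xi$ we attach all ports of $S$ that touch no
colour in row $\xi$, and to $w'_\zeta$ all ports of $S'$ that touch no colour in column
$\zeta$. If a colour occupies the position $(\xi,\zeta)$, we also add the arc
$(w_\xi,w'_\zeta)$ in this colour. We have used $O(M^6 \sqrt{k}) = o(k)$ points, and no
map is bound twice at any of them.

Call a pair $\{i,j\}$ \emph{remote} if no colour touched by a port of colour $i$ shares a
row or a column with a colour touched by a port of colour $j$. Each colour is in
$O(M^2 m) = o(k)$ pairs that are not remote.

Let $\{i,j\}$ be good and remote, with the out-port $(z,c)$ and the in-port $(z',c')$. If
$c \neq c'$, these ports do not clash, so they lie in a common $S \in \mathcal{S}$. Some
row $\xi$ contains none of the at most six colours that they touch. Among the points
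taken for $(S,S)$, we then have the path $z \to w_\xi \to z'$. If $c = c'$, say $c = j$,
we choose $S$ containing $(z,j)$ and $S'$ containing $(z',j)$. With $(\xi,\zeta)$ the
position of $i$, we have the path $z \to w_\xi \to w'_\zeta \to z'$ in the colours
$j,i,j$. In both cases, every point of $B_i$ now reaches every point of $A_i$ in the
colours $i$ and $j$.

\medskip\noindent
(ii) \emph{The remaining pairs.} Call a pair of colours from different cells
\emph{defective} if it is not both good and remote. There are at most $\eta^2 k^2$
defective pairs, where $\eta = o(1)$ and we may assume $\eta k \geq 1$. At most $2\eta k$
colours are in more than $\eta k$ defective pairs. We call the other colours
\emph{retained}.

For $i \neq j$, $b \in B_i$ and $a \in A_i$, an \emph{$(i,j)$-bridge} from $b$ to $a$ is a
path $b \to w \to w' \to a$ through two new points, with the colours $j,i,j$. At $w$, one
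arc binds $g_j$, $f_j$, $g_{\alpha(b)}$ and the other binds $g_i$, $f_i$. Since
$\alpha(b) \neq i$, no map is bound twice. The same is true at $w'$, since
$\beta(a) \neq i$. We add bridges in groups, called \emph{patches}, of two types.

Let $\{i,j\}$ be a defective pair of retained colours. Because $\pm\sigma$ and $\pm\tau$
are distinct, we can name the colours so that $h(i) - h(j) \notin \{\sigma,\tau\}$. Then
$(b_{ij},j)$ and $(a_{ij},j)$ are not ports. The patch of this pair is one $(i,j)$-bridge
from $b_{ij}$ to $a_{ij}$, and it \emph{belongs} to the cells of $i$ and $j$.

In addition, each cell has one \emph{internal} patch, which belongs to this cell only.
For each pair of its colours, named $i$ and $j$ in either way, this patch contains an
$(i,j)$-bridge from every $b \in B_i$ to every $a \in A_i$.

A patch needs at most $r = 180$ new points. At most $7\eta k$ patches belong to any one
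cell, and the number of patches is $T \leq \eta^2 k^2 + k$. We choose their new points
from a common pool so that:
\begin{enumerate}[({P}1)]
\item the new points of one patch are all distinct;
\item two patches belonging to a common cell share no new point;
\item any two patches share at most one new point.
\end{enumerate}
Let $L = \lceil \sqrt{T} \rceil$. We treat the patches in turn and choose their points
one at a time. At each step, we avoid the at most $rT/L$ points that have been used $L$
times. We also avoid the at most $14 r \eta k$ points already chosen for patches that
belong to a cell of the current patch. Finally, we avoid the at most $r^2 L$ points of
earlier patches that contain a point already chosen for the current patch. This ensures
(P1)--(P3), and a pool of $O(\eta k + \sqrt{T}) = o(k)$ points is enough.

By Lemma~\ref{Lem:Cycles} and (i), any two retained colours can now be named $i$ and $j$
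so that every point of $B_i$ reaches every point of $A_i$ in these two colours.

\medskip\noindent
(iii) \emph{The extended system.} Let $N$ consist of all arcs added in (i) and (ii). We
verify the hypotheses of Lemma~\ref{Lem:Extension}. No arc is added twice: ports attached
to the same point do not clash, and for bridges we have (P1)--(P3). No arc of $N_c$ leaves
a point of $B_c$ or enters a point of $A_c$, by (S1) and because $\sigma,\tau \neq 0$. The
maps bound by the arcs of a patch have their colours in the cells to which the patch
belongs. Together with (P1), (P2) and the observations in (i) and (ii), this gives
condition (a).

For condition (b), suppose that two arcs of $E_c \cup N_c$ are consecutive, with the
middle point $x$. By condition (a), $x \in X$. Assume first that $x$ is outside the cell
of $c$. If $(x,c)$ is a port, then the only arcs of $E_c \cup N_c$ at $x$ come from
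attaching this port, and they all have the same direction. If $(x,c)$ is not a port,
then such an arc can leave $x$ only if $x$ is low for $c$, and can enter $x$ only if $x$ is
high for $c$, by Lemmas~\ref{Lem:Slots}(a) and \ref{Lem:Good}(b). Both cases are
impossible.

Hence, $x$ is in the cell of $c$, and the two arcs are $(w',x)$ and $(x,w)$ from the
internal patch of this cell. They lie in different bridges, because
$A_i \cap B_i = \emptyset$ for all $i$. No arc of colour $c$ enters $w'$ or leaves $w$.
Therefore, the transitive closure adds only arcs $(w',w)$ of this form. By (P3), no other
patch contains both $w'$ and $w$. So $(w',w)$ is not in $N$, and it determines $c$ as the
colour of the last arc of the bridge through $w'$ in this patch. This proves
condition (b).

By Lemmas~\ref{Lem:System} and \ref{Lem:Extension}, the retained colours give
$(1-o(1))k$ mutually complementary orders on $n_\lambda = (7/3 + o(1))k$ points. From the
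definition of $k$, we have $n_{\lambda+1}/n_\lambda \to 1$. For a large $n$, take the
greatest $\lambda$ with $n_\lambda \leq n$. Then Lemma~\ref{Lem:Basic}(b) yields
$\omega(n) \geq \omega(n_\lambda) \geq (3/7 - o(1))n$.
\end{proof}

We end with two consequences. The first states the answer to Watson's question in terms
of topologies.

\begin{corollary} \label{Cor:Topologies}
Every set of $n \geq 2$ points carries at least $n/9$ mutually complementary $T_0$
topologies. For all large $n$, the maximum size of such a family lies between $0.428\,n$
and $0.45\,n$.
\end{corollary}

\begin{proof}
We have $\max\{1, \lfloor (n-2)/4 \rfloor\} \geq n/9$, $3/7 > 0.428$, and
$\sqrt{6} - 2 < 0.45$.
\end{proof}

The second shows that the chains in Proposition~\ref{Prop:Explicit} cannot be shortened.

\begin{corollary} \label{Cor:Height}
The maximum number of mutually complementary orders on $n$ points whose chains have at
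most $q$ elements is $\Theta(n)$ for $q \geq 4$ and $O(\sqrt{n})$ for $q \leq 3$.
\end{corollary}

\begin{proof}
Let $q \geq 4$. In the proof of Lemma~\ref{Lem:Basic}(b), a chain through the new point
has at most three elements. So the claim follows from Propositions~\ref{Prop:Upper} and
\ref{Prop:Explicit}. An inner arc lies in a chain of four elements. Hence, for $q \leq 3$,
Lemma~\ref{Lem:Inner} shows that a family of $k \geq 3$ orders satisfies
$\binom{k}{2} \leq n$.
\end{proof}

\end{document}
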